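# Optimal posterior concentration in overfitted hidden Markov models, for every Dirichlet prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden Markov model with $k$ states is fitted to $n$ observations from a model with $k_0\le k$ states. We prove that, for every Dirichlet prior on the transition matrix, the posterior distribution of the marginal densities concentrates in $L_1$ at rate $\sqrt{\log n/n}$. Earlier results for general $k$ required large hyperparameters and lost a power of $n$. Under the same smoothness conditions, the logarithm cannot be removed. For analytic or strongly identifiable emission families on a compact set, the rate is $n^{-1/2}$ outside a set of sample sizes of logarithmic density zero. In the strongly identifiable case, there are no exceptional sample sizes if the hyperparameters are at least $1$ or if $k_0=1$.

## 1. Introduction

A finite state space hidden Markov model (HMM) describes a time series through an unobserved Markov chain, whose current state determines the law of the current observation. The true number $k_0$ of states is rarely known, so one often fits a model with $k\ge k_0$ states. This paper determines how fast the posterior distribution then learns the density of $l$ consecutive observations.

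When $k=k_0$, de Gunst and Shcherbakova [4] prove a Bernstein–von Mises theorem. Overfitted mixtures are studied by Rousseau and Mengersen [10]. For overfitted HMMs, the reference result is Theorem 1 of Gassiat and Rousseau [5]. Let $d$ be the dimension of the emission parameter and set $D=k(k-1+d)$. If the rows of the transition matrix have Dirichlet$(\alpha_1,\dots,\alpha_k)$ priors with $\bar\alpha=\sum_j\alpha_j>D$, they obtain the $L_1$ rate
$$n^{-1/2+D/(2\bar\alpha)}\log n .$$
The uniform prior never satisfies this condition. For priors vanishing exponentially at the boundary they obtain $n^{-1/2}(\log n)^{3/2}$.

Van Havre, Rousseau, White and Mengersen [11] refine the exponent for certain asymmetric priors, but still need a large $\bar\alpha$ and lose a power of $n$. Vernet's nonparametric rates [12] are divided by a lower bound on the transition probabilities, and Chen, Fuh and Kao [3] use priors supported away from the boundary. Pham, Le, Rinaldo and Ho [9] treat overfitting with independent trajectories of fixed length, where mixing plays no role. Han, Jiang and Wu [8] dispense with mixing for a different problem, prediction of the next observation.

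The obstacle is already visible with two states. If both switching probabilities are $1/n$, the second state carries half of the stationary mass, yet with probability bounded away from zero it is never visited. Hence no test based on the observations has uniformly small errors. Earlier proofs ask the prior to exclude such parameters.

We instead draw the hidden path together with the parameter. Given the path, Dirichlet conjugacy forces the transition matrix to match the transition counts. The stationary law is then a bounded reweighting of the occupation measure, and the weights can only jump across cuts that the path seldom crosses. The true process has small fluctuations over all sets of times made of few intervals, and this is enough to conclude.

Section 2 gives the rate $\sqrt{\log n/n}$ (Theorem 1), its optimality (Theorem 2), the rate $n^{-1/2}$ (Theorem 3), and an application to order estimation. Section 3 gives a general theorem and the pathwise inequality behind all the upper bounds. The proofs are in Section 4.

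## 2. Finite state space hidden Markov models

### 2.1. Model and notations

Let $k\ge2$ and $[k]=\{1,\dots,k\}$. Let $g_\gamma$, $\gamma\in\Gamma\subset\mathbb R^d$, be densities with respect to a $\sigma$-finite measure $\nu$ on $\mathcal Y$. A parameter is $\theta=(Q;\gamma_1,\dots,\gamma_k)$, where $Q=(q_{ij})$ is a stochastic matrix with positive entries. The chain $(X_t)_{t\ge0}$ has transition matrix $Q$. Given the chain, the $Y_t$, $t\ge1$, are independent with densities $g_{\gamma_{X_t}}$.

Write $\mu=\mu_Q$ for the stationary distribution and $\kappa_Q=\sum_j\min_iq_{ij}$. The coefficient $\rho_Q$ of [5] equals $(1-\kappa_Q)^{-1}$. Let $\mathbb P_\theta$ be the stationary law, $f_{l,\theta}$ the density of $Y_{1:l}$ under $\mathbb P_\theta$, and $\mathbb P_{\theta,i}$ the law started from $X_0=i$.

The observations have law $\mathbb P_0=\mathbb P_{\theta_0}$, where $\theta_0=(Q^0;\gamma^0_1,\dots,\gamma^0_{k_0})$ has $k_0\le k$ states and stationary distribution $\mu^0$. We fix $l\ge1$ and study
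$$d_l(\theta)=\|f_{l,\theta}-f_{l,\theta_0}\|_1,$$
which is nondecreasing in $l$.

Under the prior $\Pi$, the variables $Q,\gamma_1,\dots,\gamma_k$ are independent, with continuous positive densities $\pi$ for $Q$ and $\omega$ for each $\gamma_j$. As in [5], $X_0$ has a fixed positive prior law $\pi_{\mathcal X}$. We use two laws for $(\theta,X_{0:n},Y_{1:n})$.

- $\mathbb M$ is the joint law in the Bayesian model. Under it, $Y_{1:n}$ has density $p_n$.
- $\mathbb J_n$ draws $Y_{1:n}$ from $\mathbb P_0$, and then $(\theta,X_{0:n})$ from the posterior. Thus $\mathbb J_n(\theta\in A)=E_0\,\Pi(A\mid Y_{1:n})$.

These laws have the same conditional distribution given $Y_{1:n}$. Setting $Z_n=(p_n/f_{n,\theta_0})(Y_{1:n})$, we therefore have, for every event $E$ and $z>0$,
$$\mathbb J_n(E\cap\{Z_n\ge z\})\le \mathbb M(E)/z. \tag{1}$$

The posterior *concentrates at rate* $\epsilon_n$ if $\mathbb J_n(d_l>M_n\epsilon_n)\to0$ for every $M_n\to\infty$. The letters $c,C$ denote positive constants that may depend on the model, the prior, $\theta_0$ and $l$.

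### 2.2. Posterior convergence rates for the marginal densities

We use the following assumptions.

**A0.** $\underline q:=\min_{a,b}q^0_{ab}>0$.

**A1.** Each $\gamma_a^0$ is interior to $\Gamma$, and $\mathrm{KL}(g_{\gamma_a^0},g_\gamma)\le C\|\gamma-\gamma_a^0\|^2$ for $\gamma$ near $\gamma_a^0$.

**A2.** There are $a_0,b_0>0$ such that, for large $n$, the map $\gamma\mapsto g_\gamma\in L_1(\nu)$ is $n^{a_0}$-Lipschitz on $\{\|\gamma\|\le n^{b_0}\}$, and $\int_{\|\gamma\|>n^{b_0}}\omega=o(n^{-D/2})$.

**A3.** For some $\alpha_{ij}>0$, $\ c\prod_{i,j}q_{ij}^{\alpha_{ij}-1}\le\pi(Q)\le C\prod_{i,j}q_{ij}^{\alpha_{ij}-1}$.

We also consider a one-sided condition, which covers both classes of priors in [5].

**A3′.** For some $\alpha_j>0$ with sum $\bar\alpha$, $\ \pi(Q)\le C\prod_{i,j}q_{ij}^{\alpha_j-1}$.

Assumption A1 follows from the smoothness assumption of [5] by Taylor's formula. Assumption A2 is their gradient and tail condition, in the form in which they use it.

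**Theorem 1.** *Assume A0–A2 and let $\epsilon_n=\sqrt{\log n/n}$.*

1. *Under A3, for any values $\alpha_{ij}>0$, the posterior concentrates at rate $\epsilon_n$.*
2. *Without A3 or A3′, there is $K$ such that $\mathbb J_n\big(d_l>K(\epsilon_n+\epsilon_n^2/\kappa_Q)\big)\to0$.*
3. *Under A3′ with $\bar\alpha>D$, there is $K$ such that $\mathbb J_n(d_l>K\epsilon_n)\to0$.*

Part 1 removes both the condition $\bar\alpha>D$ and the polynomial loss. It needs no identifiability, and it allows row-dependent ("sticky") hyperparameters. Part 2 improves the bound $K\epsilon_n/\kappa_Q$ proved in [5]. Part 3 improves the two other rates of [5] under the hypotheses made there, since exponential type priors satisfy A3′ for all $\alpha_j$.

The logarithm cannot be removed in this generality, and the lower bound in A3 cannot be dropped.

**Theorem 2.**

1. *There is a model with $d=k_0=1$ satisfying A0–A2 such that, for every $k$ and every $\pi$,*
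$$\limsup_n\ \mathbb J_n\big(d_1\ge c\sqrt{\log n/n}\big)=1 .$$
2. *For every $\alpha>0$ there is a model with $k=2$, $k_0=1$ and $d=12(\lfloor6\alpha\rfloor+1)$, satisfying A0–A2 and A3′ with $\alpha_1=\alpha_2=\alpha$, such that $\limsup_n\mathbb J_n(d_1\ge n^{-2/5})>0$.*

So for one-sided priors, a threshold on $\bar\alpha$ growing linearly with $d$ is unavoidable.

### 2.3. The parametric rate

The example in Theorem 2(1) is irregular, and it is built around a very sparse sequence of sample sizes. We now show that, for the usual families, failure of the rate $n^{-1/2}$ is confined to a sparse set of sample sizes.

**A4.** There is a finite set $\Phi$ of measurable functions $\mathcal Y^l\to[0,1]$ such that, for all $\theta$,
$$d_l(\theta)\le C\max_{\phi\in\Phi}\Big|\int\phi\,(f_{l,\theta}-f_{l,\theta_0})\Big| .$$

**A5.** The set $\Gamma$ is compact, the $\gamma_a^0$ are distinct, and $\gamma\mapsto g_\gamma\in L_1(\nu)$ is continuous. Near $\gamma_a^0$, we have $g_\gamma\nu\ll g_{\gamma_a^0}\nu$, and $\gamma\mapsto g_\gamma/g_{\gamma_a^0}\in L_2(g_{\gamma_a^0}\nu)$ is $C^2$. Finally, a relation
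$$\sum_{j=1}^k\lambda_jg_{\gamma_j}+\sum_{a=1}^{k_0}\Big(u_ag_{\gamma_a^0}+v_a^T\nabla g_{\gamma_a^0}+\operatorname{tr}(\Sigma_a\nabla^2g_{\gamma_a^0})\Big)=0,$$
with $\lambda_j\ge0$, $\gamma_j\notin\{\gamma_1^0,\dots,\gamma_{k_0}^0\}$ and $\Sigma_a$ symmetric nonnegative definite, forces all its coefficients to vanish.

Assumption A5 is a strong identifiability condition of the kind used in [2, 5, 10]. It holds for Gaussian location and Poisson families on compact sets.

Assumption A4 is immediate when $\mathcal Y$ is finite. We show in Section 4.3 that it follows from A5. It also holds whenever $\gamma\mapsto g_\gamma\in L_1(\nu)$ is real analytic near a compact $\Gamma$, which includes location-scale Gaussian families.

**Theorem 3.** *Assume A0, A1 and A3.*

1. *Under A4, for any values $\alpha_{ij}>0$ and every $M_n\to\infty$,*
$$\frac1{\log N}\sum_{n\le N}\frac1n\,\mathbb J_n\big(d_l>M_n/\sqrt n\big)\longrightarrow0 .$$
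*Equivalently, $\mathbb J_n(d_l>M_n/\sqrt n)\to0$ along a set of integers of logarithmic density one.*
2. *Under A5, if $\min_{i,j}\alpha_{ij}\ge1$ or if $k_0=1$, the posterior concentrates at rate $n^{-1/2}$.*

The model of Theorem 2(1) satisfies A4, so the exceptional set in part 1 cannot be omitted. The only logarithm-free bound on the marginals in [5] concerns $k=2$, $k_0=1$ and hyperparameters larger than $3d/4$, and it still contains the mixing coefficient.

One case remains open. Under A5, with $k_0\ge2$ and some $\alpha_{ij}<1$, we have not excluded exceptional sample sizes.

### 2.4. Estimation of the number of states

Following [5], let $K_n(\theta)$ be the number of connected components of the graph on $\{j:\mu_j\ge u_n\}$ in which $i$ and $j$ are joined when $\|\gamma_i-\gamma_j\|^2\le v_n$. The resulting estimator is consistent for every Dirichlet prior.

**Corollary 1.** *Assume A0–A3 and A5. If $u_n,v_n\to0$ and $\sqrt{\log n/n}=o(u_nv_n)$, then $\mathbb J_n(K_n(\theta)\ne k_0)\to0$.*

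## 3. A general theorem

In this section $\Gamma$ is any measurable space, so the emission model may be nonparametric. We assume A0, and that $Q$ and $(\gamma_1,\dots,\gamma_k)$ are independent under $\Pi$. Let $\epsilon_n$ satisfy $n\epsilon_n^2\ge\log n$, and consider the following conditions.

**C1.** For some $z_n\ge e^{-Cn\epsilon_n^2}$, the sequence $z_n/Z_n$ is bounded in $\mathbb P_0$-probability.

**C2.** There are sets $\mathcal F_n$ with $\Pi(\mathcal F_n^c)=o(z_n)$.

**C3.** The set $\{f_{l,\theta}:\theta\in\mathcal F_n\}$ is covered by at most $e^{Cn\epsilon_n^2}$ balls of $L_1$-radius $\epsilon_n$ centred at densities.

**Theorem 4.** *Under C1–C3, there is $K$ such that $\mathbb J_n\big(d_l>K(\epsilon_n+\epsilon_n^2/\kappa_Q)\big)\to0$. If A3 also holds, the posterior concentrates at rate $\epsilon_n$.*

These conditions are of the type introduced by Ghosal and van der Vaart [7]. Under A3, in contrast with [5, 12], no mixing coefficient of the fitted chain appears in the assumptions or in the conclusion.

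The theorem rests on an inequality involving the hidden path. Let $n\ge l$, and let $N_{ij}$ count the transitions from $i$ to $j$ in $X_{0:n}$. Put
$$F_{ij}=N_{ij}+1+\mathbf 1\{X_n=i,X_0=j\},\qquad F_i=\sum_jF_{ij}=\sum_jF_{ji},\qquad G_{ij}=F_iq_{ij}.$$
The row and column sums agree because the indicator closes the path into a cycle. We measure the fit of $Q$ to the path by
$$H=\Big(\sum_{i,j}\big(\sqrt{F_{ij}}-\sqrt{G_{ij}}\big)^2\Big)^{1/2},\qquad B=\max_{i,j}\max\Big(\frac{F_{ij}}{G_{ij}},\frac{G_{ij}}{F_{ij}}\Big).$$

For $\phi:\mathcal Y^l\to[0,1]$, set
$$\xi_t=\phi(Y_{t+1:t+l})-E_0\phi(Y_{1:l}),\qquad b_i=E_{\theta,i}\,\xi_0,$$
$$\Delta_\theta(\phi)=\int\phi\,(f_{l,\theta}-f_{l,\theta_0})=\sum_i\mu_ib_i,\qquad W_\phi=\frac1{\sqrt n}\sum_{i}\Big|\sum_{t=0}^{n-l}\mathbf 1\{X_t=i\}(\xi_t-b_i)\Big| .$$
For $A\subset\{0,\dots,n-l\}$, let $m(A)$ be the number of maximal intervals of $A$. Given a constant $C_0$, let $T_\phi$ be the least $x\ge0$ such that
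$$\Big|\sum_{t\in A}\xi_t\Big|\le C_0\sqrt n\,\big(x+\sqrt{m(A)}\big)\quad\text{for all }A. \tag{2}$$
The variable $T_\phi$ depends only on the observations.

**Proposition 1.** *For a suitable $C_0$, the following hold with constants independent of $n$, $\theta$ and $\phi$.*

*(a) $\mathbb P_0(T_\phi>x)\le2e^{-x^2}$.*

*(b) $\mathbb P_{\theta,i}(W_\phi>x)\le Ce^{-cx^2}$ and $\mathbb P_{\theta,i}(H>x)\le Cne^{-cx^2}$.*

*(c) Under A3, there is $s>0$ such that $\mathbb J_n(B+H>x)\le Cx^{-s}$.*

*(d) For every value of $(\theta,X_{0:n},Y_{1:n})$, with $x=1+T_\phi+W_\phi+H$,*
$$|\Delta_\theta(\phi)|\le CB^{2k}\frac x{\sqrt n}\qquad\text{and}\qquad|\Delta_\theta(\phi)|\le C\Big(\frac x{\sqrt n}+\frac{x^2}{n\kappa_Q}\Big).$$

## 4. Proofs

Theorem 4 and Proposition 1 are proved last, independently of the other results.

### 4.1. Proof of Theorem 1

We check C1–C3. Choose a surjection $\sigma:[k]\to[k_0]$, and define $\tilde\theta$ by
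$$\tilde q_{ij}=\frac{q^0_{\sigma(i)\sigma(j)}}{|\sigma^{-1}(\sigma(j))|},\qquad\tilde\gamma_j=\gamma^0_{\sigma(j)} .$$
The observations have law $\mathbb P_0$ under $\mathbb P_{\tilde\theta}$. Let $S_n$ be the ball of radius $cn^{-1/2}$ around $\tilde\theta$, with $c$ small. Its prior mass is at least a constant times $n^{-D/2}$.

For $\theta\in S_n$, compare the law of $(X_{0:n},Y_{1:n})$ under $\mathbb P_{\tilde\theta}$ with its law under $\theta$ started from $\pi_{\mathcal X}$. By the chain rule, A0 and A1, their Kullback–Leibler divergence is at most $C+Cn\|\theta-\tilde\theta\|^2\le C$. Marginalizing out $X_{0:n}$ and averaging over $S_n$ preserve this bound.

Let $\tilde Z_n$ be the analogue of $Z_n$ for the prior $\Pi(\cdot\mid S_n)$. We have shown that $E_0(-\log\tilde Z_n)\le C$. Since $E_0\tilde Z_n\le1$, also $E_0|\log\tilde Z_n|\le C$. As $Z_n\ge\Pi(S_n)\tilde Z_n$, condition C1 holds with $z_n=n^{-D/2}$. Moreover,
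$$R_n:=E_0(-\log Z_n)\le\tfrac D2\log n+C. \tag{3}$$

By A2, the set $\mathcal F_n=\{\max_j\|\gamma_j\|\le n^{b_0}\}$ satisfies C2. Each $f_{l,\theta}$ is a mixture of the $k^l$ products $g_{\gamma_{i_1}}\otimes\dots\otimes g_{\gamma_{i_l}}$. Discretizing the weights and the $\gamma_j$ separately gives a cover of polynomial size, which is C3. Parts 1 and 2 now follow from Theorem 4.

For part 3, note that the upper bound $\pi(Q)\le C\prod q_{ij}^{\alpha_{ij}-1}$ implies
$$\Pi(q_{ij}\le r_{ij}\text{ for all }i,j)\le C\prod_{i,j}r_{ij}^{\alpha_{ij}}. \tag{4}$$
Indeed, each row has an entry at least $1/k$, and one integrates over its other entries.

If $\kappa_Q\le\epsilon_n$, every column contains an entry at most $\epsilon_n$. Under A3′ with $\bar\alpha>D$, this event has prior mass $O(\epsilon_n^{\bar\alpha})=o(n^{-D/2})$. By (1) and C1, its $\mathbb J_n$-probability tends to zero, and part 2 concludes. ∎

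### 4.2. Proof of Theorem 2

Let $\Gamma$ be the closed unit ball, $\omega$ the uniform density, and $\gamma_1^0=0$. Take $n_1$ large, $n_{m+1}=\lceil e^{n_m}\rceil$ and $w_m=1/\log n_m$.

Choose smooth functions $\chi_1,\chi_2,\chi_3$ with values in $[0,1]$. They equal $1$ on $[2,3]$, $[7,8]$, $[6,9]$ and are supported in $[1,4]$, $[6,9]$, $[5,10]$, respectively. Put $\chi_{i,m}(\gamma)=\chi_i(\|\gamma\|/w_m)$. The shells $\{w_m\le\|\gamma\|\le10w_m\}$ are disjoint. We work along $n=n_m$, so all shells of index larger than $m$ lie in $\{\|\gamma\|\le10/n\}$.

**Part 1.** Let $\delta_m=\frac13\sqrt{\log n_m/n_m}$, and let $g_\gamma$ be the $\mathcal N(h(\gamma),1)$ density, where
$$h=\|\gamma\|^4\Big(1-\sum_m\chi_{1,m}\Big)+\sum_m\delta_m\chi_{1,m}.$$
On shell $m$, the derivatives of $h$ of order $j\le2$ are $O(w_m^{4-j})$. Thus $h$ is $C^2$, and A0–A2 hold.

Restricting every $|\gamma_j|$ to $[2w_m,3w_m]$, where $h=\delta_m$, gives
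$$Z_n\ge w_m^k\exp\Big(\delta_m\sum_{t\le n}Y_t-\frac{n\delta_m^2}2\Big)=n^{-1/18+o_{\mathbb P_0}(1)} .$$
The event $\{\min_j|\gamma_j|<\delta_m^{1/4}\}$ has prior mass $n^{-1/8+o(1)}$, so by (1) its $\mathbb J_n$-probability tends to zero. Outside this event, $h(\gamma_j)\ge\delta_m$ for all $j$. Hence $d_1\ge\mathbb P_\theta(Y_1>0)-\frac12\ge c\delta_m$.

**Part 2.** Let $r=\lfloor6\alpha\rfloor+1$, $d=12r$ and $\delta_m=n_m^{-1/3}$. Under $g_\gamma$, let $Y=(U,V)$ have independent coordinates, with $U\sim\mathcal N(h(\gamma),1)$ and $V\in\{0,1,2,\dots\}$, where
$$h=\|\gamma\|^4\Big(1-\sum_m(\chi_{1,m}+\chi_{2,m})\Big)+\sum_m\delta_m\chi_{1,m},\qquad P_\gamma(V=m)=n_m^{-1-\chi_{3,m}(\gamma)}\quad(m\ge1).$$
Again $h$ is $C^2$. On shell $m$, the coordinate $V$ contributes at most $(\log n_m)/n_m\le Cw_m^2$ to the divergence in A1. It contributes at most $C(\log n_m)^2/n_m$ to the Lipschitz constant in A2. So A0–A2 hold.

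Let $p=q_{12}$ and $q=q_{21}$ be independent, with density proportional to
$$e^{-1/u-1/(1-u)}+\sum_mn_m^{1-\alpha}\big(\beta(n_mu)+\beta(n_m(1-u))\big),$$
where $\beta\ge0$ is continuous, nonzero and supported in $[1,2]$. Then A3′ holds.

Choose intervals $I_1,\dots,I_r$ of $\lfloor n/(2r+2)\rfloor$ times, separated by at least that length from one another and from $0$ and $n$. Let $E$ be the event that $V_t=m$ at exactly one time $t_s$ in each $I_s$, and at no other time up to $n$. Then $\liminf\mathbb P_0(E)>0$.

*Lower bound on $Z_n$.* Restrict the parameter to
$$\|\gamma_1\|\in[7w_m,8w_m],\qquad\|\gamma_2\|\in[2w_m,3w_m],\qquad p,q\in[1/n,2/n].$$
This set has prior mass $n^{-2\alpha+o(1)}$. On $E$, consider the paths that are in state 2 exactly on intervals $[t_s-i_s,t_s+j_s]$, with $0\le i_s,j_s<n^{2/3}$. There are at least $n^{4r/3}$ such paths, each of probability at least $cn^{-2r}$.

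Along each path, the likelihood ratio of the $V_t$ is at least $1$. That of the $U_t$ is $\exp\sum(\delta_mU_t-\delta_m^2/2)$, where the sum runs over the chosen intervals. By Kolmogorov's maximal inequality, with conditional probability at least $1/2$ given $(V_t)$, this ratio exceeds a positive constant for all the paths simultaneously. Therefore
$$\liminf\mathbb P_0(E\cap\{Z_n\ge z\})>0\quad\text{for some } z=n^{-2\alpha-2r/3+o(1)}. \tag{5}$$

*Upper bound on the numerator.* We claim that
$$\mathbb M\big(E\cap\{d_1<n^{-2/5}\}\big)\le n^{-r+o(1)}. \tag{6}$$
After discarding prior mass $O(n^{-r})$, we may assume that $\|\gamma_1\|,\|\gamma_2\|\ge n^{-1/12}$ and that $p,q\in[1/n,2/n]\cup[(\log n)^{-2},1]$. Set
$$\psi(\gamma)=\big[P_\gamma(U>0)-\tfrac12\big]+\big[P_\gamma(V=0)-P_0(V=0)\big].$$
Both brackets are nonnegative, and $d_1\ge\sum_j\mu_j\psi(\gamma_j)$.

Call state $j$ *remote* if $\chi_{2,m}(\gamma_j)=0$. For a remote state, either $h(\gamma_j)\ge\delta_m$, or $\chi_{3,m'}(\gamma_j)=1$ for some $m'<m$. In both cases $\psi(\gamma_j)\ge c\delta_m$, so $d_1<n^{-2/5}$ forces $\mu_j\le Cn^{-1/15}$. In particular, at most one state is remote. A state that is not remote emits $V=m$ with probability $n^{-2}$.

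If no state is remote, $E$ has probability at most $n^{-r}$. Suppose that one state, say state 2, is remote. Since $\mu_2=p/(p+q)$, we must have $p\le2/n$ and $q\ge(\log n)^{-2}$. From any state, the probability of being in state 2 at a given time at least $cn$ steps later is then at most $n^{-1+o(1)}$. Summing over $t_1,\dots,t_r$ bounds the probability of $E$ by $n^r(n^{-2+o(1)})^r$. This proves (6).

Since $r>6\alpha$, (1) and (6) give $\mathbb J_n(E,\ Z_n\ge z,\ d_1<n^{-2/5})\to0$. Together with (5), this proves part 2. ∎

### 4.3. Proof of Theorem 3 and Corollary 1

#### Part 1

We use the chain rule for the redundancy $R_n$, an idea that goes back to Barron [1]; see also [8]. Put $R_0=0$. For $m\le n$, let $\mathbb J_{n,m}$ draw $Y_{1:m}$ from $\mathbb P_0$ and all other variables from $\mathbb M(\cdot\mid Y_{1:m})$. Then
$$\mathrm{KL}(\mathbb J_n,\mathbb J_{n,m})=R_n-R_m .$$
In particular, $R_n$ is nondecreasing.

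Let $n_j=\lfloor n2^{-j}\rfloor$. Fix $i\in[k]$ and $\phi\in\Phi$. For $j\ge1$, let $V_j$ be the sum of $\mathbf 1\{X_t=i\}(\xi_t-b_i)$ over the times $t\le n-l$ with $n_j\le t<n_{j-1}$.

Under $\mathbb J_{n,n_j}$, given $\theta$ and the past up to time $n_j$, the process continues as an HMM with parameter $\theta$. The martingale bound (9) of Section 4.5 shows that $\exp(c2^jV_j^2/n)$ has expectation at most $2$ under $\mathbb J_{n,n_j}$. The entropy inequality $E_Pf\le\mathrm{KL}(P,P')+\log E_{P'}e^f$ then gives
$$E_{\mathbb J_n}V_j^2\le Cn2^{-j}(1+R_n-R_{n_j}).$$
Summing over the blocks,
$$E_{\mathbb J_n}W_\phi\le C\Lambda_n,\qquad\Lambda_n=\sum_{j\ge1}2^{-j/2}(1+R_n-R_{n_j}).$$

The increment $R_t-R_{t-1}$ occurs in $R_n-R_{n_j}$ exactly when $t\le n<2^jt$. Hence $\sum_{n\le N}(R_n-R_{n_j})/n\le jR_N$. By (3), $\sum_{n\le N}\Lambda_n/n\le C\log N$.

Finally, A4, Proposition 1(a), (c), (d) and Markov's inequality give, for each $x\ge1$,
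$$\mathbb J_n(\sqrt n\,d_l>M_n)\le Cx^{-s}+C_x\Lambda_n/M_n .$$
Take logarithmic averages, let $N\to\infty$, and then let $x\to\infty$. ∎

#### Analytic families satisfy A4

Noetherian arguments of the following kind are familiar in singular learning theory [13]. Write $f_{l,\theta}-f_{l,\theta_0}=\Psi(u)$, where $u$ consists of the $k^l$ mixture weights and the $\gamma_j$. The map $\Psi$ is $L_1$-valued and analytic near a compact set containing all such $u$.

Fix $u_0$ in that set. The germs at $u_0$ of the functions $\int\phi\Psi$, $\phi\in L_\infty$, generate an ideal in a Noetherian ring. It is therefore generated by finitely many of them, corresponding to $\phi_1,\dots,\phi_r$. Thus $L_\infty$ is the union over $j\ge1$ of the closed, convex, symmetric sets
$$\Big\{\phi:\ \Big|\int\phi\Psi(u)\Big|\le j\max_{i\le r}\Big|\int\phi_i\Psi(u)\Big|\ \text{ whenever }\|u-u_0\|<1/j\Big\}.$$
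By Baire's theorem, one of these sets contains a ball around $0$. This gives $\|\Psi(u)\|_1\le C\max_i|\int\phi_i\Psi(u)|$ near $u_0$. Compactness and an affine rescaling of the $\phi_i$ give A4.

#### Local geometry under A5

Given $\theta$, let the *label* $\sigma(j)$ be the index of the true emission parameter nearest to $\gamma_j$, with ties broken by index. Put
$$\delta_j=\gamma_j-\gamma^0_{\sigma(j)},\qquad e(\theta)=\sum_j\mu_j\|\delta_j\|^2 .$$
For $w\in[k_0]^m$, let $E_w=\{\sigma(X_t)=w_t,\ 1\le t\le m\}$, and let $P^0(w)$ be the probability of $w$ under the true hidden chain. Define
$$\mathcal N_m(\theta)=e(\theta)+\sum_{w\in[k_0]^m}\Big(|\mathbb P_\theta(E_w)-P^0(w)|+\sum_{t=1}^m\big\|E_\theta[\delta_{X_t}\mathbf 1_{E_w}]\big\|\Big).$$
This quantity is nondecreasing in $m$. The next lemma follows the compactness argument of [2, 6] and of Proposition 1 in [5].

**Lemma 1.** *For each fixed $m$, $\mathcal N_m\le C_md_m$, and A4 holds with $l=m$.*

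*Proof.* Expand each product $\bigotimes_tg_{\gamma_{X_t}}$ to first order around $\bigotimes_tg_{\gamma^0_{\sigma(X_t)}}$, and average. This gives
$$f_{m,\theta}-f_{m,\theta_0}=A_\theta+e(\theta)\,r_\theta. \tag{7}$$
Here $A_\theta$ is a linear combination of the functions $\bigotimes_tg_{\gamma^0_{w_t}}$ and their first derivatives. These functions are linearly independent by A5, and the coefficients are those appearing in $\mathcal N_m$.

The Taylor remainders, divided by the squared displacement, form a relatively compact subset of $L_1$. This follows from the $C^2$ property near the true parameters and from continuity elsewhere. Hence $r_\theta$ stays in a fixed compact set, and $\mathcal N_m\le C_m(d_m+e)$. It remains to prove $\mathcal N_1\le Cd_1$.

Suppose that $d_1/\mathcal N_1\to0$ along a sequence. Passing to a subsequence, we may assume that $\sigma$ is fixed, that $\delta_j\to\delta_j^*$, and that $\mu_j\|\delta_j\|^2/\mathcal N_1\to\beta_j$. We may also assume that the directions of the $\delta_j$ converge to unit vectors $z_j$, and that the coefficients of $A_\theta/\mathcal N_1$ converge.

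Dividing (7) by $\mathcal N_1$ and taking the limit gives a relation as in A5. An index with $\delta_j^*\ne0$ contributes $\lambda_j=\beta_j/\|\delta_j^*\|^2$. An index with $\delta^*_j=0$ contributes $\beta_jz_jz_j^T/2$ to $\Sigma_{\sigma(j)}$. So all $\beta_j$ vanish, and then so do the limiting coefficients of $A_\theta/\mathcal N_1$. This is impossible, because the norms of all these quantities sum to $1$.

By (7), the unit vectors $(f_{m,\theta}-f_{m,\theta_0})/d_m(\theta)$ now form a relatively compact set of functions with zero integral. Take a finite $1/4$-net in this set. The indicators $\mathbf 1\{u>0\}$, for $u$ in the net, give A4. ∎

*Proof of Corollary 1.* By Theorem 1 and Lemma 1, $\mathcal N_1=o(u_nv_n)$ with $\mathbb J_n$-probability tending to one. Then $\|\delta_j\|^2=o(v_n)$ whenever $\mu_j\ge u_n$, and each label is carried by at least one such state. Hence $K_n=k_0$ for large $n$. ∎

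**Lemma 2.** *There is $L\ge l$ such that $\mathcal N_m\le C^m\mathcal N_L$ for all $m\ge1$ and all $\theta$.*

*Proof.* Fix one of the finitely many labellings $\sigma$. Let $M_a$ be $Q$ with the rows outside $\sigma^{-1}(a)$ set to zero. Let $M_a^0$ be $Q^0$ with the rows other than $a$ set to zero. Put $\hat M_a=M_a\oplus M_a^0$, and denote products along a word $w$ by $M_w$ and $\hat M_w$. Then
$$\mathbb P_\theta(E_w)-P^0(w)=(\mu,-\mu^0)\hat M_w\mathbf 1,$$
and, for each coordinate $r\le d$,
$$E_\theta[\delta^{(r)}_{X_t}\mathbf 1_{E_w}]=\mu M_{w_{1:t-1}}\operatorname{diag}(\delta^{(r)})M_{w_t}M_{w_{t+1:m}}\mathbf 1 .$$

By Hilbert's basis theorem, the module generated by the $\hat M_w$ over the polynomials in the entries of $Q$ is generated by the words of length at most some $L_0$. Express the finitely many words of length $L_0+1$ in these generators. The coefficients are bounded on the stochastic matrices.

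By induction, $\hat M_w=\sum_{|v|\le L_0}c_{w,v}\hat M_v$ with $\sum_v|c_{w,v}|\le C^{|w|}$, and the same relation holds for $M_w$. Substitute these relations in the two displays, and take $L=\max(l,2L_0+1)$. ∎

#### Regenerating the chain

A small value of $d_L$ does not directly control $d_n$. We obtain this control by adding regenerations to the chain.

Suppose that $\sigma$ is onto. Put $\bar\mu_a=\mu(\sigma^{-1}(a))$ and $\rho_j=\mu_j/\bar\mu_{\sigma(j)}$. For $0<\tau<1$, with $a=\sigma(i)$ and $b=\sigma(j)$, define
$$\bar\mu_a^\tau=\tau\bar\mu_a+(1-\tau)\mu_a^0,\qquad s_a=\frac{\tau\bar\mu_a}{\bar\mu_a^\tau},\qquad q^\tau_{ij}=s_aq_{ij}+(1-s_a)q^0_{ab}\rho_j. \tag{8}$$
Then $\bar\mu^\tau_a\rho_iq^\tau_{ij}=\tau\mu_iq_{ij}+(1-\tau)\mu_a^0\rho_iq^0_{ab}\rho_j$. Summing over $i$ shows that $Q^\tau$ has stationary distribution $(\bar\mu^\tau_{\sigma(j)}\rho_j)_j$.

Consider the law of $(\sigma(X_t),Y_t)_{1\le t\le m}$ under $\mathbb P_\theta$, and the law of $(X_t,Y_t)_{1\le t\le m}$ under $\mathbb P_0$. Condition both on the first label being $a$. Let $h_m(\theta)$ be the maximum over $a$ of the Hellinger distance $\|\sqrt p-\sqrt{p'}\|_2$ between these conditional laws.

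**Lemma 3.** *If $\zeta=\max_j\|\delta_j\|$ is small enough, then*
$$h_m(\theta)\le Cm^2(1+C\zeta)^m(k_0/\underline q)^{m/2}\,\mathcal N_m(\theta),$$
$$h_1(\theta)\le C\max_a\Big(\Big\|\sum_{\sigma(j)=a}\rho_j\delta_j\Big\|+\sum_{\sigma(j)=a}\rho_j\|\delta_j\|^2\Big).$$
*Moreover, with $\bar s=\max_as_a$,*
$$d_n(Q^\tau,\gamma)^2\le C\Big(\|\bar\mu^\tau-\mu^0\|^2+n\sum_{m\ge1}\bar s^{\,m-1}h_m(\theta)^2\Big).$$

*Proof.* Write $g_{\gamma_j}=g_{\gamma^0_{\sigma(j)}}(1+u_j)$. In $L_2(g_{\gamma^0_{\sigma(j)}}\nu)$, the function $u_j$ is linear in $\delta_j$ up to $O(\|\delta_j\|^2)$. With $U_t=u_{X_t}(y_t)$, we have
$$\prod_t(1+U_t)=1+\sum_tU_t+\sum_{t<t'}U_tU_{t'}\prod_{t''>t'}(1+U_{t''}).$$
Also, $E_\theta\|\delta_{X_t}\|\|\delta_{X_{t'}}\|\le e(\theta)$. It follows that $E_\theta[\mathbf 1_{E_w}\prod_t(1+U_t)]-P^0(w)$ has norm at most $Cm^2(1+C\zeta)^m\mathcal N_m$ in $L_2(\bigotimes_tg_{\gamma^0_{w_t}}\nu)$.

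Square this bound, divide by $P^0(w)\ge\underline q^m$, and sum over $w$. This bounds the $\chi^2$ divergence of the unconditioned laws, and hence their squared Hellinger distance. Conditioning on the first label multiplies that distance by at most $2/\sqrt{\mu_a^0}$. This proves the first bound. The second is the same calculation applied directly to the conditional law for $m=1$.

For the last bound, generate the $Q^\tau$-chain by tossing a coin after each observation. From label $a$, with probability $s_a$ the chain moves by $Q$. Otherwise a new *segment* starts: its label is drawn from $q^0_{a\cdot}$, and its state from $\rho$ within that label. Cut the true process into segments with coins of the same biases, letting it move by $Q^0$ in either case.

Given the first label $a$, a segment $(w,y)$ of length $m$ followed by the label $b$ has density
$$s_{w_1}\cdots s_{w_{m-1}}(1-s_{w_m})\,q^0_{w_mb}\;p(w,y\mid a).$$
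For the two processes, $p$ is one or the other of the densities defining $h_m$. The squared Hellinger distance between the two segment kernels is therefore at most $\sum_m\bar s^{\,m-1}h_m^2$. That between the initial labels is at most $C\|\bar\mu^\tau-\mu^0\|^2$.

Uniform lower bounds on Hellinger affinities multiply along a Markov chain, so these bounds add up over $n$ segments. The first $n$ segments determine $Y_{1:n}$, and the $L_1$ distance is at most twice the Hellinger distance. ∎

**Lemma 4.** *Under the assumptions of Theorem 3(2), there is $A>0$ such that, for $\eta\in(0,1)$, $x\ge1$ and all large $n$,*
$$\Pi(d_L\le x/\sqrt n)\le C_\eta x^A\,\Pi(d_n\le\eta).$$

*Proof when $\min\alpha_{ij}\ge1$.* Let $\epsilon=x/\sqrt n$. It suffices to treat $\epsilon\le\epsilon_0$ for a small constant $\epsilon_0$. Indeed, $\Pi(d_L\le\epsilon_0)>0$, so larger values of $x$ follow from the case $x=\epsilon_0\sqrt n$.

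Fix a labelling $\sigma$, and let $\mathcal B$ be the set of parameters with this labelling and $d_L\le\epsilon$. On $\mathcal B$, Lemma 1 gives $\mathcal N_L\le C\epsilon$ and $\bar\mu_a\ge\mu_a^0/2$. Hence $c\tau\le s_a\le C\tau$.

For small $\tau$, set $\gamma_j^\tau=\gamma^0_{\sigma(j)}+\tau\delta_j$. This point lies in $\Gamma$ and has the same label as $\gamma_j$. Since $\mathcal N_m(Q,\gamma^\tau)\le\mathcal N_m(\theta)$, Lemmas 2 and 3 give
$$h_1(Q,\gamma^\tau)\le C\tau\epsilon,\qquad h_m(Q,\gamma^\tau)\le C^m\epsilon .$$
For $\tau$ below a fixed constant, the series in Lemma 3 converges geometrically, and
$$d_n(Q^\tau,\gamma^\tau)^2\le Cn\tau\epsilon^2=C\tau x^2 .$$
Take $\tau=c\eta^2/x^2$. Then $\theta\mapsto(Q^\tau,\gamma^\tau)$ maps $\mathcal B$ into $\{d_n\le\eta\}$.

This map is smooth and injective. Indeed, the stationary distribution of $Q^\tau$ determines $\rho$, $\bar\mu^\tau$ and $s_a=1-(1-\tau)\mu_a^0/\bar\mu_a^\tau$, and then (8) determines $Q$.

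We have $\kappa_{Q^\tau}\ge\underline q/2$. Moreover, Doeblin's contraction gives
$$\|\mu_{Q_1}-\mu_{Q_2}\|_1\le\kappa_{Q_1}^{-1}\max_i\|Q_1(i,\cdot)-Q_2(i,\cdot)\|_1 .$$
So the inverse map has derivative $O(\tau^{-2})$ on the image of $\mathcal B$, and the Jacobian of the map is at least $c\tau^{2D}$.

Finally, $q^\tau_{ij}\ge c\tau q_{ij}$ and $\alpha_{ij}\ge1$, while $\omega$ is bounded above and below. The prior density is thus multiplied by at least $c\tau^C$. Changing variables gives $\Pi(d_n\le\eta)\ge c\tau^C\Pi(\mathcal B)$, and we sum over $\sigma$.

*Proof when $k_0=1$.* Here $\mathcal N_1=e+\|\sum_j\mu_j\delta_j\|$ and $\mathcal N_m\le m\mathcal N_1$. Let
$$\mathcal D=\{Q:\ q_{ij}\ge\mu_j/(4k^2)\text{ for all }i,j\}.$$
Each $Q\in\mathcal D$ equals $\tilde Q^\tau$, with $\tau=1-1/(8k^2)$ and $\tilde Q$ a positive stochastic matrix with the same stationary distribution. Since $k_0/\underline q=1$, Lemma 3 provides a constant $\zeta_0>0$ such that
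$$d_n(\theta)\le C\sqrt n\,\mathcal N_1(\theta)\quad\text{if }Q\in\mathcal D\text{ and }\max_j\|\delta_j\|\le\zeta_0 .$$

For fixed $Q$ and $\epsilon\le1$, the set of $\gamma$ with $\mathcal N_1\le\epsilon$ has volume of order
$$v(\mu,\epsilon)=\epsilon^{d/2}\prod_j\min(1,\epsilon/\mu_j)^{d/2},$$
with or without the restriction $\max_j\|\delta_j\|\le\zeta_0$. To see this, single out a state $j_*$ with $\mu_{j_*}\ge1/k$. Each other $\delta_j$ ranges over a ball of radius of order $\min(1,\sqrt{\epsilon/\mu_j})$. Given these, $\delta_{j_*}$ ranges over a ball of radius of order $\epsilon$ centred at $-\sum_{j\ne j_*}\mu_j\delta_j/\mu_{j_*}$.

The upper bound on the volume is trivial for $\epsilon>1$, and $v(\mu,x\epsilon)\le x^{kd}v(\mu,\epsilon)$ for $x\ge1$. By Lemma 1, it therefore suffices to prove, uniformly in $\epsilon$, that
$$\int v(\mu_Q,\epsilon)\pi(Q)\,dQ\le C\int_{\mathcal D}v(\mu_Q,\epsilon)\pi(Q)\,dQ .$$

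Partition the matrices into cells $\mathcal C_\lambda=\{\lambda_j/2<\mu_j\le\lambda_j\text{ for all }j\}$, where $\lambda_j\in\{1,\frac12,\frac14,\dots\}$. Fix a nonempty cell, and put $r_{ij}=\min(1,\lambda_j/\lambda_i)$. Since $\mu_iq_{ij}\le\mu_j$, inequality (4) gives $\Pi(\mathcal C_\lambda)\le C\prod r_{ij}^{\alpha_{ij}}$.

Say that $\lambda_1$ is the largest coordinate, so that $\lambda_1\ge1/k$ and $r_{i1}=1$. Consider the box
$$\mathcal D_\lambda=\Big\{\frac{r_{ij}}{4k}\le q_{ij}\le\frac{r_{ij}}{2k}\ \text{ for all }i\text{ and all }j\ne1\Big\}.$$
On this box $q_{i1}\ge1/2$, and A3 gives $\Pi(\mathcal D_\lambda)\ge c\prod r_{ij}^{\alpha_{ij}}$.

On $\mathcal D_\lambda$ we have $\mu_1\ge1/2$, hence $\mu_j\ge\mu_1q_{1j}\ge\lambda_j/(8k)$. Stationarity also gives $\mu_j/\lambda_j\le\frac12\max_i\mu_i/\lambda_i$ for $j\ne1$. The maximum is thus attained at $i=1$, and $\mu_j\le k\lambda_j$.

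Consequently, the boxes $\mathcal D_\lambda$ lie in $\mathcal D$ and have bounded overlap. The function $v$ has the same order on $\mathcal C_\lambda$ and on $\mathcal D_\lambda$. Summing over $\lambda$ concludes. ∎

#### Part 2

Let $\bar f$ be the average of $f_{n,\theta}$ under $\Pi(\cdot\mid d_n\le\eta)$. Then $\|\bar f-f_{n,\theta_0}\|_1\le\eta$, so $\mathbb P_0(\bar f<f_{n,\theta_0}/2)\le\eta$. Also,
$$p_n\ge\min_i\pi_{\mathcal X}(i)\,\Pi(d_n\le\eta)\,\bar f .$$
Thus $Z_n\ge c\,\Pi(d_n\le\eta)$ with $\mathbb P_0$-probability at least $1-\eta$.

Apply Proposition 1 with $L$ in place of $l$, and with the finite set $\Phi$ from Lemma 1. Outside an event of $\mathbb J_n$-probability at most $Cx^{-s}$,
$$\sqrt n\,d_L\le C_x\big(1+\max_{\phi\in\Phi}W_\phi\big).$$
For integers $j\ge M\ge2C_x$, this inequality forces $\max_\phi W_\phi\ge j/(2C_x)$ on the shell $j<\sqrt n\,d_L\le j+1$. By (1), Proposition 1(b) and Lemma 4,
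$$\limsup_n\mathbb J_n(\sqrt n\,d_L>M)\le Cx^{-s}+\eta+C_\eta\sum_{j\ge M}(j+1)^Ae^{-c_xj^2}.$$
Let $M\to\infty$, then $x\to\infty$ and $\eta\to0$. Since $d_l\le d_L$, the theorem follows. ∎

### 4.4. Proof of Theorem 4

Let $\Phi_n$ consist of the functions $\mathbf 1\{f>f_{l,\theta_0}\}$, where $f$ runs over the centres in C3. For $\theta\in\mathcal F_n$,
$$d_l(\theta)\le2\max_{\phi\in\Phi_n}|\Delta_\theta(\phi)|+3\epsilon_n .$$
Let $x_n=A\sqrt n\,\epsilon_n$, with $A$ a large constant. Proposition 1(a) and a union bound give $\mathbb P_0(\max_{\Phi_n}T_\phi>x_n)\to0$. By Proposition 1(b), C2 and C3, the event
$$\{\theta\notin\mathcal F_n\}\cup\{\max_{\Phi_n}W_\phi>x_n\}\cup\{H>x_n\}$$
has $\mathbb M$-probability $o(z_n)$. By (1) and C1, its $\mathbb J_n$-probability tends to zero.

Outside these events, Proposition 1(d) gives both $d_l\le K(\epsilon_n+\epsilon_n^2/\kappa_Q)$ and $d_l\le KB^{2k}\epsilon_n$. Under A3, $B$ is bounded in $\mathbb J_n$-probability by Proposition 1(c). ∎

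### 4.5. Proof of Proposition 1

**(a)** Let $\mathcal G_s$ be generated by the true states and the observations at times $1,\dots,s$. The true chain is geometrically ergodic, and $\xi_t$ is $\mathcal G_{t+l}$-measurable. Hence, for some $\lambda\in(0,1)$,
$$\big|E_0[\xi_t\mid\mathcal G_s]-E_0[\xi_t\mid\mathcal G_{s-1}]\big|\le C\lambda^{|t-s|}.$$
The Doob martingale of $\sum_{t\in A}\xi_t$ therefore has increments bounded by constants whose squares sum to at most $C|A|$. By Azuma's inequality,
$$\mathbb P_0\Big(\Big|\sum_{t\in A}\xi_t\Big|>C_1y\sqrt{|A|}\Big)\le2e^{-y^2}.$$

Take $J$ with $n\le2^J<2n$, and set $\xi_t=0$ for $t>n-l$. At level $j$, the set $\{0,\dots,2^J-1\}$ splits into $2^j$ dyadic intervals. For $s,r\ge0$ with $s+r\le J$, let $\mathcal A_{s,r}$ be the family of unions of at most $2^{s+1}$ intervals of level $s+r$. Its members have at most $4n2^{-r}$ elements. The usual bound on sums of binomial coefficients gives $\log|\mathcal A_{s,r}|\le2^{s+1}(1+r)$.

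Apply Azuma's bound with $y^2=x^2+3\cdot2^s(1+r)$. Outside an event of probability at most $2e^{-x^2}\sum_{s,r}e^{-2^s(1+r)}\le2e^{-x^2}$, we get
$$\Big|\sum_{t\in A}\xi_t\Big|\le C\sqrt n\,2^{-r/2}\Big(x+\sqrt{2^s(1+r)}\Big)\quad\text{for all }s,r\text{ and all }A\in\mathcal A_{s,r}.$$

Now let $A$ be any nonempty set, and choose $s$ with $m(A)\le2^s<2m(A)$. Let $A_0$ be the union of the level-$s$ intervals contained in $A$. For $r\ge1$, let $A_r$ be the union of the level-$(s+r)$ intervals that are contained in $A$ while their parent is not. Each maximal interval of $A$ contributes at most two intervals to such an $A_r$. So the $A_r$ partition $A$, and $A_r\in\mathcal A_{s,r}$. Summing over $r$ gives (2).

**(b)** Under $\theta$, the conditional expectation of $\xi_t$ given the past up to time $t$ is $b_{X_t}$. Along each residue class modulo $l$, the variables $\mathbf 1\{X_t=i\}(\xi_t-b_i)$ are thus martingale differences bounded by $1$. For any interval $I$ of times, conditionally on the past up to its first point, Azuma's inequality gives
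$$\mathbb P\Big(\Big|\sum_{t\in I}\mathbf 1\{X_t=i\}(\xi_t-b_i)\Big|>x\sqrt{|I|}\Big)\le2l\,e^{-x^2/(2l^2)}. \tag{9}$$
This proves the bound on $W_\phi$.

The successive moves out of state $i$ can be realized as an i.i.d. sequence. Put $N_i=\sum_jN_{ij}$. Apply Bernstein's inequality, with a union bound over $i$, $j$ and the possible values of $N_i$. With probability at least $1-2k^2ne^{-x^2}$,
$$|N_{ij}-N_iq_{ij}|\le x\sqrt{2N_iq_{ij}}+x^2\quad\text{for all }i,j .$$
This implies $|\sqrt{N_{ij}}-\sqrt{N_iq_{ij}}|\le Cx$. Since $F_{ij}-N_{ij}$ and $F_i-N_i$ are bounded, $H\le C(1+x)$.

**(c)** Under A3, the conditional law of $Q$ given $(X_{0:n},Y_{1:n})$ is at most a constant times the product over $i$ of the Dirichlet laws with parameters $(\alpha_{ij}+N_{ij})_j$. Under that product law, $q_{ij}$ is Beta$(a,a'-a)$, where
$$a=\alpha_{ij}+N_{ij},\qquad a'=\sum_{j'}(\alpha_{ij'}+N_{ij'}).$$
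With $s=\frac12\min(1,\min\alpha_{ij})$, we have
$$E(a'q_{ij}-a)^2\le a,\qquad Eq_{ij}^{-s}=\frac{\Gamma(a-s)\Gamma(a')}{\Gamma(a)\Gamma(a'-s)}\le C\Big(\frac{a'}a\Big)^s,$$
where $\Gamma(\cdot)$ is Euler's function.

The numbers $a$ and $a'$ are comparable to $F_{ij}$ and $F_i$, and differ from them by bounded amounts. Hence $(G_{ij}-F_{ij})^2/F_{ij}$, $G_{ij}/F_{ij}$ and $(F_{ij}/G_{ij})^s$ have bounded conditional expectations, uniformly in the path and the data. Since $H^2\le\sum_{i,j}(G_{ij}-F_{ij})^2/F_{ij}$, Markov's inequality gives (c).

**(d)** For $S,S'\subset[k]$, let $F(S,S')$ and $G(S,S')$ be the sums of the entries over $S\times S'$. Since the row and column sums of $F$ agree,
$$m_S:=F(S,S^c)=F(S^c,S).$$
The set $\{t\le n-l:X_t\in S\}$ consists of at most $m_S+1$ intervals. Also, $F_i$ differs by at most $k+l$ from the number of visits to $i$ up to time $n-l$. The definitions of $T_\phi$ and $W_\phi$ therefore give
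$$\Big|\sum_{i\in S}F_ib_i\Big|\le C\sqrt n\,(x+\sqrt{m_S}). \tag{10}$$
By Minkowski's inequality and $H\le x$,
$$\big|\sqrt{G(S,S^c)}-\sqrt{m_S}\big|\le x,\qquad\big|\sqrt{G(S^c,S)}-\sqrt{m_S}\big|\le x. \tag{11}$$

Let $\bar F=\sum_iF_i\ge n$ and $w_i=\mu_i\bar F/F_i$. Let $v_1<\dots<v_p$ be the distinct values of $w$, and put $v_0=0$. Since $\sum_iw_iF_i=\bar F$, we have $v_1\le1$. Set $S_r=\{i:w_i\ge v_r\}$, $m_r=m_{S_r}$ and $S_{p+1}=\varnothing$.

The stationary flow $\mu_iq_{ij}=w_iG_{ij}/\bar F$ is balanced across every cut. For $r\ge2$, this yields
$$v_r\,G(S_r,S_r^c)\le v_{r-1}\,G(S_r^c,S_r). \tag{12}$$
Combining (11) and (12),
$$\frac{v_{r-1}}{v_r}\ge\Big(\frac{(\sqrt{m_r}-x)_+}{\sqrt{m_r}+x}\Big)^2\ge1-\frac{4x}{\sqrt{m_r}+x}. \tag{13}$$
Hence $(v_r-v_{r-1})(x+\sqrt{m_r})\le4xv_r$. This also holds for $r=1$, where $m_1=0$.

For any $u\le p$, we have $\min(w,v_u)=\sum_{r\le u}(v_r-v_{r-1})\mathbf 1_{S_r}$. Using (10) and $|b_i|\le1$, we obtain
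$$|\Delta_\theta(\phi)|=\frac1{\bar F}\Big|\sum_iw_iF_ib_i\Big|\le Cv_u\frac x{\sqrt n}+\mu(S_{u+1}). \tag{14}$$
By (12), $v_r\le B^2v_{r-1}$ for $r\ge2$, so $v_p\le B^{2k}$. Taking $u=p$ gives the first inequality of (d).

For the second, let $u\ge1$ be the first index with $v_{u+1}>\max(2,4v_u)$, or $u=p$ if there is none. Then $v_u\le4^k$. If $u=p$, (14) concludes.

Otherwise put $S=S_{u+1}$. By (13), $\sqrt{m_S}<3x$, so (11) gives $G(S^c,S)\le16x^2$. Since $w>2$ on $S$, we also have $\sum_{i\notin S}F_i\ge\bar F/2$.

Write $\kappa(S')=\sum_{j\in S'}\min_iq_{ij}$. The two preceding bounds give
$$\kappa(S)\le\frac{2\,G(S^c,S)}{\bar F}\le\frac{32x^2}n .$$
Balance of the stationary flow gives
$$\mu(S)\kappa(S^c)\le\sum_{i\in S,\,j\notin S}\mu_iq_{ij}=\sum_{i\notin S,\,j\in S}\mu_iq_{ij}\le\frac{16\cdot4^kx^2}n .$$
Adding these two inequalities, $\kappa_Q\,\mu(S)\le Cx^2/n$. Inserting this in (14) completes the proof. ∎
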